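\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\S{\mathbb{S}}
\def\G{\mathcal{G}}
\def\B{\mathbf{B}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Global minimality of the chiral soliton lattice in the gauged Skyrme model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Skyrme energy of a pion field coupled to a magnetic field and to a baryon chemical potential. Son and Stephanov, and later Brauner and Yamamoto, predicted that in a strong field the ground state is a periodic stack of neutral pion domain walls, the chiral soliton lattice. We prove this among all three dimensional periodic configurations of finite energy, in explicit ranges of the parameters. For a prescribed field, we find the ground state for every field strength and pion mass when the chemical potential is at most two thirds of Faddeev's bound, and for every chemical potential when the field is large enough. It follows that the least energy per baryon in a strong field is exactly that of a domain wall. When the field is dynamical and the chemical potential is small, we show that the vacuum and the lattice are separated by a first order transition, at an explicit critical field.
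\end{abstract}

\section{Introduction}

This paper concerns the ground states of the gauged Skyrme functional
\begin{equation}\label{G}
\G(u)=\frac1{|\T|}\int_\T\Big(|M|^2+|\cof M|^2+V(n)-2\gamma b+\frac1{q^2}|\B-He_3|^2\Big)dx,
\end{equation}
where $\T$ is the quotient of $\R^3$ by a lattice and $u=(n,A)$. The pion field $n=(z,w)$ takes its values in the unit sphere $\S^3\subset\C^2=\R^4$. Its component $z$ is neutral, while $w$ is charged and is coupled to the vector potential $A$. We write $\B=\curl A$. The linear map $M:\R^3\to T_n\S^3$ is the covariant derivative of $n$, with columns
\[
M_k=(\partial_kz,\,D_kw),\qquad D_kw=\partial_kw-iA_kw .
\]
We orient $T_n\S^3$ by $X\cdot(Y\times Z)=\det(n,X,Y,Z)$, so that $\det M=M_1\cdot(M_2\times M_3)$ and $|\cof M|^2=\sum_{k<l}|M_k\times M_l|^2$. The potential and the baryon density are
\begin{equation}\label{Vb}
V(n)=2m^2(1-\re z),\qquad b=2\det M+\B\cdot j,\qquad j=\im(\bar z\nabla z).
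\end{equation}
The parameters are the pion mass $m\ge0$, the chemical potential $\gamma>0$, the applied field $H>0$ and the electromagnetic coupling $q\ge0$. By $q=0$ we mean that the field is prescribed: we impose $\B=He_3$ and omit the last term of \eqref{G}.

When $w=0$ and $z=e^{i\varphi(x_3)}$, the functional reduces to a sine-Gordon energy with a term linear in $\varphi'$. Above a critical field, this term favours a profile in which $\varphi$ increases by $2\pi$ at regular intervals. This is the chiral soliton lattice. The question is whether it remains optimal when $n$ may depend on the three variables and cover the whole sphere, which allows for charged condensates, vortices and Skyrmions. We will show that it does for small $\gamma$ and for large $H$, and that it does not when $\gamma$ is large compared with $1+m+H$.

\subsection{Physical and mathematical motivation}

The functional \eqref{G} is the static grand potential of the Skyrme model \cite{Sk,AN}, with the gauge invariant baryon current of Goldstone and Wilczek \cite{GW}. For $q=0$ it is the model of \cite{ANQ}. For $q>0$ we neglect the electric field, as in \cite{ES2}. In terms of the pion decay constant $f_\pi$, the pion mass $m_\pi$, the Skyrme coupling $g$, the electric charge $e$ and the baryon chemical potential $\mu_B$, we have
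\[
m=\frac{m_\pi}{gf_\pi},\qquad \gamma=\frac{g\mu_B}{4\pi^2f_\pi},\qquad H=\frac{eH_{\rm phys}}{g^2f_\pi^2},\qquad q=\frac eg .
\]
For $g=4.84$, the value $\gamma=1$ corresponds to $\mu_B\approx750$ MeV if $f_\pi=92$ MeV, and to $440$ MeV with the fitted value $f_\pi=54$ MeV of \cite{AN}. Faddeev's lower bound \cite{Fa} for the energy per baryon without magnetic field corresponds to $\gamma=3/2$.

Son and Stephanov \cite{SS} observed that a neutral pion domain wall carries baryon number in a magnetic field, at the cost $16\pi m_\pi f_\pi^2/(eH_{\rm phys})$ per baryon. They argued that in a strong field, once $\mu_B$ exceeds this value, the ground state must be a stack of such walls. Brauner and Yamamoto \cite{BY} computed the optimal stack among neutral fields and studied its linear stability. The same one dimensional profile was known in helimagnets \cite{Dz}. Brauner and Radhakrishnan \cite{BR} have recently treated the neutral problem in non uniform fields.

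Several three dimensional competitors have been proposed. Evans and Schmitt \cite{ES1,ES2} constructed crystals of charged pions perturbatively, and pointed out that this does not identify the ground state rigorously. Eto, Nishimura and Nitta \cite{ENN} placed Skyrmions inside the walls. These works use the leading order of chiral perturbation theory, that is \eqref{G} without $|\cof M|^2$. That functional is unbounded below, because Skyrmions can collapse (see Proposition \ref{fail}), so the global question has to be asked with a higher order term. With the Skyrme term, Chen, Fukushima and Qiu \cite{CFQ} and Amari, Nitta and Qiu \cite{ANQ} compared the walls numerically with Skyrme crystals and with single Skyrmions. To our knowledge, the lattice has not been proved to be a global minimizer of \eqref{G} for any value of the parameters.

\subsection{Main results}

A \emph{configuration} consists of a flat torus $\T$, a Hermitian line bundle over $\T$ with an $H^1$ unitary connection $A$, a function $z\in H^1(\T;\C)$ and an $H^1$ section $w$, such that $|z|^2+|w|^2=1$ and $\cof M\in L^2$. We set
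\[
E(u)=\int_\T\big(|M|^2+|\cof M|^2+V(n)\big),\qquad N(u)=\frac1{4\pi^2}\int_\T b .
\]
These are the energy and the baryon number. We denote by $\G_{\min}$ the infimum of $\G$ over all configurations on all tori, and we call \emph{ground state} a configuration which attains it. The \emph{vacuum} is $n=(1,0)$, $\B=He_3$. It has $\G=0$.

Let $m>0$. We write $V(\theta)=4m^2\sin^2(\theta/2)$ for the value of $V$ when $\re z=\cos\theta$, and $\langle f\rangle=\frac1\pi\int_0^\pi f(\theta)\,d\theta$. For $\alpha>0$ we define
\begin{equation}\label{IJ}
p_\alpha=\sqrt{V+\alpha^2},\quad I(\alpha)=\Big\langle\frac V{p_\alpha}\Big\rangle,\quad J(\alpha)=\Big\langle\frac\alpha{p_\alpha}\Big\rangle,\quad \sigma=\frac{q\gamma}{J(\alpha)},\quad\tau=\sqrt{1-\sigma^2},
\end{equation}
the last one when $\sigma\le1$. Let $\varphi_\alpha$ solve $\varphi_\alpha'=p_\alpha(\varphi_\alpha)$ with $\varphi_\alpha(0)=0$. By the \emph{lattice} $u_\alpha$ we mean any configuration such that, for some $c\in\R$,
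\begin{equation}\label{CSL}
w=0,\qquad z=e^{i\varphi_\alpha(x_3-c)},\qquad \gamma\B=\langle p_\alpha\rangle e_3 .
\end{equation}

We begin with a prescribed field.

\begin{theorem}\label{thm1}
Let $q=0$ and $m>0$. Assume that one of the following holds:
\begin{equation}\label{hyp}
\gamma\le1,\qquad H^2\ge(\gamma+1)^2+2m^2,\qquad \Big(\gamma-\frac12\Big)^2+\sqrt{4m^2+\gamma^2H^2}\le1 .
\end{equation}
\begin{itemize}
\item[i)] If $\gamma H\le4m/\pi$, then $\G_{\min}=0$. If $\gamma H<4m/\pi$, the vacuum is the only ground state.
\item[ii)] If $\gamma H>4m/\pi$, let $\alpha>0$ be the unique solution of $\langle p_\alpha\rangle=\gamma H$. Then $\G_{\min}=-\alpha^2$ and the lattice $u_\alpha$ is the only ground state.
\end{itemize}
On the other hand, there is a universal constant $C$ such that, for $\gamma\ge C(1+m+H)$, no configuration with $w=0$ is a ground state.
\end{theorem}

In physical units the threshold is $e\mu_BH_{\rm phys}=16\pi m_\pi f_\pi^2$, as predicted in \cite{SS,BY}. The last statement shows that the second condition in \eqref{hyp} has the right order for large $H$. The third condition allows any $\gamma<3/2$ when $m$ and $H$ are small. The theorem also gives a sharp topological bound.

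\begin{theorem}\label{thm2}
Let $m>0$. Every configuration with $\B=He_3$ satisfies
\begin{equation}\label{top}
E(u)\ge8\pi^2\min\Big\{1,\frac{4m}{\pi H}\Big\}\,|N(u)| .
\end{equation}
If $H\ge4m/\pi$, the infimum of $E/|N|$ over those with $N\ne0$ is exactly $32\pi m/H$.
\end{theorem}

The value $32\pi m/H$ is the energy per baryon of the wall of Son and Stephanov. In such fields, therefore, no arrangement of Skyrmions, inside or outside the walls, does better.

We now let the magnetic field react. For $0<q\gamma<1$ we define $\alpha_c>0$ and $H_c$ by
\begin{equation}\label{Hc}
J(\alpha_c)=q\gamma,\qquad \gamma H_c=I(\alpha_c).
\end{equation}
By Lemma \ref{lemIJ}, for $H\ge H_c$ there is a unique $\alpha\ge\alpha_c$ such that
\begin{equation}\label{alpha}
\gamma H=I(\alpha)+\tau^2\alpha J(\alpha).
\end{equation}

\begin{theorem}\label{thm3}
Let $m>0$ and $0<q\gamma<1$.
\begin{itemize}
\item[i)] Let $\gamma\le1/2$. The only ground state is the vacuum if $H<H_c$, and the lattice $u_\alpha$ given by \eqref{alpha} if $H>H_c$. For $H=H_c$, the ground states are the vacuum and $u_{\alpha_c}$. At this field, $|\B|$ jumps by $q\alpha_c$ and the mean baryon density jumps from zero to a positive value.
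\item[ii)] Let $H>H_c$ and let $\alpha$ be given by \eqref{alpha}. If
\[
2\gamma\le1+\tau\qquad\text{or}\qquad \Big(\gamma+\frac\tau2\Big)^2\le\tau(1+\alpha),
\]
then $\G_{\min}=-\tau^2\alpha^2$ and $u_\alpha$ is the only ground state. For fixed $m,q,\gamma$, this applies to all large $H$.
\end{itemize}
\end{theorem}

Finally, for massless pions we reach Faddeev's bound in every prescribed field.

\begin{theorem}\label{thm4}
Let $q=0$, $m=0$ and $\gamma\le3/2$. Then $\G_{\min}=-\gamma^2H^2$, and the ground states are given by $w=0$, $z=e^{i\gamma H(x_3-c)}$.
\end{theorem}

In particular, the condensation of charged pions found at leading order for $H>\gamma^{-2}$ in \cite{BY} is suppressed by the Skyrme term in this range. According to numerical computations \cite{KS}, the Skyrme crystal exceeds Faddeev's bound by about $4\%$, so there is little room to improve $3/2$ as $H\to0$. We do not claim that the constants in Theorems \ref{thm1} and \ref{thm3} are optimal, and we do not locate the transition from the lattice to Skyrmion matter.

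\subsection{Ideas of the proofs}

For a neutral profile, one adds a constant $\alpha^2$ to the potential and writes
\begin{equation}\label{MM}
\varphi'^2+V(\varphi)\ge2p_\alpha(\varphi)\varphi'-\alpha^2 .
\end{equation}
If $\langle p_\alpha\rangle=\gamma H$, then $(p_\alpha(\varphi)-\gamma H)\varphi'$ has zero average, and \eqref{MM} is a sharp lower bound. This is the Modica--Mortola inequality \cite{Mo} with a shifted potential, in the form used by Aftalion and Rodiac \cite{AR} for one dimensional stripes in condensates. It makes no sense for a general configuration, since the phase of $z$ need not exist.

In Section \ref{aux}, we extend \eqref{MM} from the circle $w=0$ to the sphere. Let $K(n)=(iz,0)$, so that $j_k=K\cdot M_k$. We construct two vector fields $P$ and $Q$ on $\S^3$, which differ from $I(\alpha)K$ and $J(\alpha)K$ by gradients, and satisfy
\[
|\lambda P+\xi Q|^2\le\lambda^2V+\xi^2\qquad\text{for all real }\lambda,\xi .
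\]
For a prescribed field, one combination of $P$ and $Q$ is enough. It gives a subsolution of a stationary Hamilton--Jacobi equation, as in the theory of Ma\~n\'e's critical value \cite{CIPP}. The second parameter is what absorbs the fluctuations of $\B$. Calibrations built from equivariant vector fields on the target have also been used for planar chiral skyrmions by Li \cite{Li}.

In Section \ref{full}, we use $P$ and $Q$ to write $\G$ as a constant plus the average of a nonnegative density. The term $\det M$ is controlled pointwise by the transverse derivatives and the Skyrme term. The only null Lagrangians involved for $m>0$ are products of a gradient with a divergence free field, so we need neither regularity of minimizers nor the integrality of $N$. For $m=0$, a variant of Faddeev's completion of squares gives the larger range.

\section{An auxiliary problem: the profiles and their extension to the sphere}\label{aux}

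Throughout this section, $m>0$.

\subsection{The one dimensional profiles}

\begin{lemma}\label{lemIJ}
As $\alpha$ runs over $(0,\infty)$, $I$ decreases from $4m/\pi$ to $0$ and $J$ increases from $0$ to $1$, with $J'>0$. Let $q\gamma<1$, and set $\alpha_c=0$, $\gamma H_c=4m/\pi$ if $q=0$. Then the right hand side of \eqref{alpha} is an increasing bijection from $(\alpha_c,\infty)$ onto $(\gamma H_c,\infty)$.
\end{lemma}

\begin{proof}
The first statements follow from \eqref{IJ} and $\langle\sqrt V\rangle=4m/\pi$. We have $\langle p_\alpha\rangle=I+\alpha J$ and $\frac d{d\alpha}\langle p_\alpha\rangle=J$. The right hand side of \eqref{alpha} is therefore
\[
\Theta(\alpha)=\langle p_\alpha\rangle-q^2\gamma^2\frac\alpha J .
\]
Since $J'>0$, we get $\Theta'\ge J-q^2\gamma^2/J>0$ for $\alpha>\alpha_c$. Moreover $\Theta\to\gamma H_c$ as $\alpha\to\alpha_c$, and $\Theta\ge\tau^2\alpha J\to\infty$ as $\alpha\to\infty$.
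\end{proof}

\begin{proposition}\label{upper}
For every $\alpha>0$, the lattice $u_\alpha$ exists on suitable tori. With $\rho=\alpha/J(\alpha)$, it satisfies
\begin{equation}\label{EN}
\frac{E(u_\alpha)}{|\T|}=2\rho\langle p_\alpha\rangle-\alpha^2,\qquad \frac{N(u_\alpha)}{|\T|}=\frac{\rho|\B|}{4\pi^2}.
\end{equation}
If $\sigma\le1$ and \eqref{alpha} holds, then $\G(u_\alpha)=-\tau^2\alpha^2$.
\end{proposition}

\begin{proof}
The function $\varphi_\alpha$ increases by $2\pi$ over the length $T=\int_0^{2\pi}d\theta/p_\alpha=2\pi/\rho$. Hence \eqref{CSL} defines a configuration on any rectangular torus whose sides satisfy $L_1L_2|\B|\in2\pi\mathbb Z$ and $L_3\in T\mathbb Z$. Here $M$ has rank one, so $\cof M=0$ and $\det M=0$. Equality holds in \eqref{MM}, and averaging over a period gives \eqref{EN}.

Since $\gamma|\B|=\langle p_\alpha\rangle$, the first four terms of \eqref{G} have average $-\alpha^2$. By \eqref{alpha}, $\gamma(|\B|-H)=\sigma^2\alpha J$. For $q=0$ this is the constraint $\B=He_3$. For $q>0$ it shows that the last term of \eqref{G} equals $\sigma^2\alpha^2$.
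\end{proof}

\subsection{Two vector fields on the sphere}

We call a function on $\S^3$ \emph{neutral} if it depends only on $z$.

\begin{proposition}\label{PQ}
Let $\alpha>0$. There are smooth neutral functions $S_1,S_2$ on $\S^3$ such that the vector fields
\[
P=I(\alpha)K+\nabla S_1,\qquad Q=J(\alpha)K+\nabla S_2
\]
satisfy
\begin{equation}\label{key}
|\lambda P+\xi Q|^2\le\lambda^2V+\xi^2\qquad\text{for all }(\lambda,\xi)\in\R^2 .
\end{equation}
The inequality is strict where $w\ne0$, unless $(\lambda,\xi)=(0,0)$. On the circle $w=0$, we have $P=(V/p_\alpha)K$ and $Q=(\alpha/p_\alpha)K$.
\end{proposition}

\begin{proof}
\textit{Construction:} We use the angles $\theta,\psi\in[0,\pi]$ defined by
\[
z=\cos\theta+i\sin\theta\cos\psi,\qquad |w|=\sin\theta\sin\psi .
\]
Where $w\neq0$, the vectors $e_\theta=\nabla\theta$ and $e_\psi=\sin\theta\,\nabla\psi$ are orthonormal. The field $K$ is dual to the form $\im(\bar z\,dz)$, so that
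\[
K=\cos\psi\,e_\theta-\cos\theta\sin\psi\,e_\psi .
\]
Given a smooth, even, $2\pi$-periodic function $f(\theta)$, we set
\[
F(\theta)=\int_0^\theta(f-\langle f\rangle),\qquad S_f=F(\theta)\cos\psi=\frac{F(\theta)}{\sin\theta}\,\im z .
\]
The function $F$ is odd and $2\pi$-periodic. Thus $F/\sin\theta$ is smooth and even about both $0$ and $\pi$, and $S_f$ is a smooth neutral function on $\S^3$. Differentiating, we obtain
\begin{equation}\label{Y}
\langle f\rangle K+\nabla S_f=f\cos\psi\,e_\theta-v\sin\psi\,e_\psi,
\end{equation}
where
\begin{equation}\label{v}
v(\theta)\sin\theta=F(\theta)+\langle f\rangle\sin\theta\cos\theta=\int_0^\theta\big(f(t)-2\langle f\rangle\sin^2t\big)\,dt .
\end{equation}
On the circle $w=0$, the field \eqref{Y} equals $fK$. We define $S_1$ and $S_2$ by the choices $f=V/p_\alpha$ and $f=\alpha/p_\alpha$.

Fix $(\lambda,\xi)\ne(0,0)$. By linearity, $\lambda P+\xi Q$ is given by \eqref{Y} with
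\[
f=\frac{\lambda V+\xi\alpha}{p_\alpha}.
\]
Set $R=\sqrt{\lambda^2V+\xi^2}$. The Cauchy--Schwarz inequality gives $|f|\le R$, so it is enough to prove that $|v|<R$ on $(0,\pi)$. Since we may change the sign of $(\lambda,\xi)$, we only have to prove that $v<R$.

\textit{Reduction to a monotonicity property:} The function $\Psi=(R-v)\sin\theta$ vanishes at $0$ and at $\pi$, by \eqref{v}. We use the variable $y=\sin^2(\theta/2)\in(0,1)$, and a dot denotes $d/dy$. We have $dy/d\theta=\frac12\sin\theta$, $\sin^2\theta=4y(1-y)$ and $\cos\theta=1-2y$. Define $\varepsilon(y)\in[0,1]$ by $f=R(1-2\varepsilon)$. Then \eqref{v} yields
\begin{equation}\label{h}
\frac{2\Psi'(\theta)}{\sin^2\theta}=h(y)+4\langle f\rangle,\qquad h=\dot R+R\,\frac{\varepsilon-y}{y(1-y)} .
\end{equation}
If $h$ is strictly decreasing, then $\Psi'$ is first positive and then negative, so that $\Psi>0$ on $(0,\pi)$, as required.

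\textit{Monotonicity of $h$:} We introduce the angles $\omega(y)$ and $\beta(y)$ by
\[
(\sqrt V,\alpha)=p_\alpha(\sin\omega,\cos\omega),\qquad(\lambda\sqrt V,\xi)=R(\sin\beta,\cos\beta).
\]
Then $f=R\cos(\omega-\beta)$, that is $\varepsilon=\sin^2\frac{\omega-\beta}2$. As $V=4m^2y$, we have, with $s=\sin^2\beta$,
\[
y\dot\omega=\tfrac14\sin2\omega,\qquad y\dot\beta=\tfrac14\sin2\beta,\qquad y\dot R=\tfrac12sR,\qquad y^2\ddot R=-\tfrac14s^2R .
\]
The first two relations give
\begin{equation}\label{eps}
y\dot\varepsilon=\tfrac14\sin^2(\omega-\beta)\cos(\omega+\beta)\le\varepsilon(1-\varepsilon).
\end{equation}
Differentiating $h$ and using the last two, we find
\begin{align*}
\frac{y^2(1-y)^2}R\,\dot h={}&-\tfrac14s^2(1-y)^2+\tfrac12s(1-y)(\varepsilon-y)\\
&+(1-y)\,y\dot\varepsilon-\varepsilon(1-\varepsilon)-(\varepsilon-y)^2 .
\end{align*}
The first line on the right is at most $\frac14(\varepsilon-y)^2$. With \eqref{eps}, we conclude that
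\[
\frac{y^2(1-y)^2}R\,\dot h\le-\tfrac34(\varepsilon-y)^2-y\,\varepsilon(1-\varepsilon).
\]
For $0<y<1$, the two terms on the right cannot vanish together. Hence $\dot h<0$.
\end{proof}

\section{The full energy $\G$}\label{full}

\subsection{The lower bound and its equality cases}

In this subsection $m>0$. We fix $\alpha>0$ such that $\sigma\le1$, and we write $I,J,p$ for $I(\alpha),J(\alpha),p_\alpha$. When $q=0$, we have $\sigma=0$ and $\tau=1$, and all the terms containing $\sigma^{-2}$ are to be omitted.

\begin{proposition}\label{lower}
Let $\lambda\in[0,1]$ and $\eta\ge0$ satisfy
\begin{equation}\label{le}
\gamma H=\lambda I+\tau^2\eta J .
\end{equation}
Assume that one of the following holds:
\begin{equation}\label{cond}
2\gamma\le1+\tau,\qquad\Big(\gamma+\frac\tau2\Big)^2\le\tau(1+\eta),\qquad\Big(\gamma-\frac\tau2\Big)^2\le\tau\big(1-\sqrt{4m^2+\eta^2}\big).
\end{equation}
Then every configuration satisfies $\G(u)\ge-\tau^2\eta^2$, and equality implies $w=0$.
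\end{proposition}

\begin{proof}
\textit{Rewriting the energy:} We introduce the divergence free field
\begin{equation}\label{xi}
\xi=\frac{\gamma\B-\lambda Ie_3}J\in L^2(\T;\R^3).
\end{equation}
If $S$ is smooth and neutral, then $S(n)\in H^1(\T)$ and $\partial_k[S(n)]=\nabla S(n)\cdot M_k$. Hence $\int_\T\nabla S(n)\cdot M\zeta=0$ for every divergence free $\zeta\in L^2$. Taking $\zeta=e_3$ and $\zeta=\xi$, we get from Proposition \ref{PQ}
\[
\gamma\int_\T\B\cdot j=\int_\T K\cdot M(\lambda Ie_3+J\xi)=\int_\T\big(\lambda P\cdot M_3+Q\cdot M\xi\big).
\]
If $q=0$, then $\xi=\eta e_3$. If $q>0$, then \eqref{le} gives
\[
\frac1{q^2}|\B-He_3|^2=\frac1{\sigma^2}|\xi-\tau^2\eta e_3|^2=|\xi|^2+\frac{\tau^2}{\sigma^2}|\xi-\eta e_3|^2-\tau^2\eta^2 .
\]
In both cases
\begin{equation}\label{GW}
\G(u)=-\tau^2\eta^2+\frac1{|\T|}\int_\T(W_\parallel+W_\perp),
\end{equation}
where
\begin{align*}
W_\parallel&=|M_3|^2-2(\lambda P+\xi_3Q)\cdot M_3+V+\xi_3^2+\frac{\tau^2}{\sigma^2}(\xi_3-\eta)^2,\\
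W_\perp&=\sum_{k=1,2}\Big(|M_k|^2-2\xi_k\,Q\cdot M_k+\frac{\xi_k^2}{\sigma^2}\Big)+|\cof M|^2-4\gamma\det M .
\end{align*}
The rest of the argument is pointwise.

\textit{The longitudinal part:} Let $r=|M_3|$, $R=\sqrt{\lambda^2V+\xi_3^2}$ and $R_*=\sqrt{\lambda^2V+\eta^2}$. Then
\[
W_\parallel=W_0+(r-R)^2+\frac{\tau^2}{\sigma^2}(\xi_3-\eta)^2,
\]
where, by \eqref{key},
\[
W_0=2\big(rR-(\lambda P+\xi_3Q)\cdot M_3\big)+(1-\lambda^2)V\ge0 .
\]
Since $|R-R_*|\le|\xi_3-\eta|$ and $\sigma^2+\tau^2=1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{par}
W_\parallel\ge W_0+\tau^2(r-R_*)^2 .
\end{equation}

\textit{The transverse part:} Minimizing in $\xi_1,\xi_2$, we bound the sum in $W_\perp$ from below by $\sum_{k=1,2}\big(|M_k|^2-\sigma^2(Q\cdot M_k)^2\big)$. This expression, $|\cof M|$ and $\det M$ are invariant under rotations of the plane $(x_1,x_2)$. So we may assume that $Q\cdot M_2=0$ at the point considered. Since $|Q|\le1$ by \eqref{key},
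\[
W_\perp\ge\tau^2|M_1|^2+|M_2|^2+|\cof M|^2-4\gamma\det M .
\]
If $r=0$, then $\det M=0$ and $W_\perp\ge0$. If $r>0$, let $M_1',M_2'$ be the components of $M_1,M_2$ orthogonal to $M_3$, and let $t=|M_1'\times M_2'|$. We have
\[
|\det M|=rt,\qquad|M_1\times M_2|\ge t,\qquad|M_k\times M_3|=r|M_k'|,\qquad|M_1'||M_2'|\ge t .
\]
Therefore
\begin{align}
W_\perp&\ge(\tau^2+r^2)|M_1'|^2+(1+r^2)|M_2'|^2+t^2-4\gamma rt\nonumber\\
&\ge t^2+2t\Big(\sqrt{(\tau^2+r^2)(1+r^2)}-2\gamma r\Big).\label{perp}
\end{align}
By the Cauchy--Schwarz inequality, the square root is at least $(1+\tau)r$, and it is also at least $\tau+r^2$.

Under the first condition of \eqref{cond}, the first of these bounds gives $W_\perp\ge0$. In the other two cases we use the second bound, which gives
\[
W_\perp\ge-\max\{\nu,0\}^2,\qquad\nu=2\gamma r-\tau-r^2 .
\]
Under the second condition of \eqref{cond},
\[
\nu+\tau r\le\Big(\gamma+\frac\tau2\Big)^2-\tau\le\tau\eta\le\tau R_* .
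\]
Under the third one, since $V\le4m^2$,
\[
\nu-\tau r\le\Big(\gamma-\frac\tau2\Big)^2-\tau\le-\tau\sqrt{4m^2+\eta^2}\le-\tau R_* .
\]
In both cases $\nu\le\tau|r-R_*|$. So we always have $W_\perp\ge-\tau^2(r-R_*)^2$, and \eqref{par} yields
\[
W_\parallel+W_\perp\ge W_0\ge0 .
\]

\textit{Strict inequality:} Consider a point where $w\ne0$, so that $V>0$. If $r=0$, then $W_\parallel+W_\perp\ge V>0$. If $r>0$, then $W_0>0$. This is clear for $\lambda<1$, and for $\lambda=1$ it follows from the strict inequality in \eqref{key}. Thus $\G(u)=-\tau^2\eta^2$ forces $w=0$ almost everywhere.
\end{proof}

\begin{proposition}\label{equal}
Under the assumptions of Proposition \ref{lower}, let $\G(u)=-\tau^2\eta^2$.
\begin{itemize}
\item[1)] If $\lambda<1$ and $\eta=0$, then $u$ is the vacuum.
\item[2)] If $\lambda=1$, $\eta=\alpha$ and $\tau>0$, then $u$ is the lattice $u_\alpha$.
\item[3)] If $\lambda=1$ and $\tau=0$, then $u$ is the vacuum or the lattice $u_\alpha$.
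\end{itemize}
\end{proposition}

\begin{proof}
We know that $w=0$. Hence $\nabla z=izj$, $M_k=j_kK$ and $|K|=1$, while $\cof M$ and $\det M$ vanish. Using the values of $P$ and $Q$ on the circle and $p^2=V+\alpha^2$, we obtain
\begin{equation}\label{circle}
W_\parallel+W_\perp=\Big|j-\frac{\lambda Ve_3+\alpha\xi}p\Big|^2+\frac V{p^2}|\xi-\lambda\alpha e_3|^2+(1-\lambda^2)V+\frac{\tau^2}{\sigma^2}|\xi-\eta e_3|^2 .
\end{equation}
By \eqref{GW}, each term on the right vanishes almost everywhere.

1) We get $V=0$, that is $z=1$. Then $\G(u)=0$ gives $\B=He_3$.

2) We get $\xi=\alpha e_3$, and then $j=pe_3$. So $z$, seen as a function on $\R^3$, depends only on $x_3$, and its phase solves $\varphi'=p_\alpha(\varphi)$. By \eqref{xi}, $\gamma\B=(I+\alpha J)e_3=\langle p_\alpha\rangle e_3$. This is \eqref{CSL}.

3) Let $\chi$ be the characteristic function of $\{z\ne1\}$. On this set, \eqref{circle} gives $\xi=\alpha e_3$ and $j=pe_3$. On $\{z=1\}$ we have $j=0$ almost everywhere, so that $\xi=0$ by the first term of \eqref{circle}. Thus
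\[
j=\chi\,p\,e_3,\qquad\xi=\chi\,\alpha\,e_3 .
\]
The first relation shows that $z$, and hence $\chi$, depends only on $x_3$. The second one and $\dive\xi=0$ show that $\partial_3\chi=0$. So $\chi$ is constant. If $\chi=1$, we conclude as in 2). If $\chi=0$, then $z=1$ and $\gamma\B=Ie_3=\gamma He_3$.
\end{proof}

\subsection{The case $q=0$}

\begin{proposition}\label{q0}
Statements i) and ii) of Theorem \ref{thm1} hold.
\end{proposition}

\begin{proof}
Here $\tau=1$. Assume first that $\gamma H>4m/\pi$. Lemma \ref{lemIJ} provides $\alpha$, and \eqref{le} holds with $\lambda=1$ and $\eta=\alpha$. We have
\[
\alpha^2\le\langle p_\alpha\rangle^2=\gamma^2H^2\le\langle p_\alpha^2\rangle=\alpha^2+2m^2 .
\]
So the first and third conditions of \eqref{hyp} imply the corresponding ones in \eqref{cond}. If the second condition of \eqref{hyp} holds and $\gamma>1$, then
\[
\alpha^2\ge\gamma^2(H^2-2m^2)\ge\gamma^2(\gamma+1)^2,
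\]
and therefore $1+\alpha\ge(\gamma+\frac12)^2$. Propositions \ref{upper}, \ref{lower} and \ref{equal} now give ii).

Assume next that $\gamma H\le4m/\pi$. The second condition of \eqref{hyp} with $\gamma>1$ would give $\gamma H>\sqrt2\,m>4m/\pi$, so the first or the third condition holds. If $\gamma H<4m/\pi$, we choose $\alpha$ so small that $I(\alpha)>\gamma H$, and we apply Propositions \ref{lower} and \ref{equal} with $\lambda=\gamma H/I(\alpha)$ and $\eta=0$. If $\gamma H=4m/\pi$, we fix a configuration, apply the previous case with $\gamma'<\gamma$ close to $\gamma$, and let $\gamma'\to\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We use Theorem \ref{thm1} i) with $\gamma=\min\{1,4m/(\pi H)\}$. It gives $E-8\pi^2\gamma N=|\T|\,\G\ge0$. Replacing $z$ by $\bar z$ preserves $E$ and changes the sign of $N$, so \eqref{top} follows. By \eqref{EN}, the profile $\varphi_\alpha$ placed in the field $He_3$ has
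\[
\frac EN=\frac{4\pi^2}H\big(2\langle p_\alpha\rangle-\alpha J(\alpha)\big),
\]
which tends to $32\pi m/H$ as $\alpha\to0$.
\end{proof}

We will need two identities. For $X=(X_z,X_w)$ and $Y=(Y_z,Y_w)$ in $T_n\S^3$,
\begin{equation}\label{dets}
\det\big(n,(iz,0),X,Y\big)=\im(\bar X_wY_w),\qquad\det\big(n,(0,iw),X,Y\big)=\im(\bar X_zY_z).
\end{equation}
To check the first one, write the volume form of $\C^2$ as the product $\omega_z\wedge\omega_w$ of the two area forms. Contracting it with $n$ and then with $(iz,0)$ gives $|z|^2\omega_w-\frac12d|z|^2\wedge\im(\bar w\,dw)$. On the sphere $d|z|^2=-d|w|^2$, so this is $(|z|^2+|w|^2)\omega_w=\omega_w$. The second identity follows by exchanging $z$ and $w$. It implies that, for smooth fields in a local gauge,
\begin{equation}\label{bdiv}
b=2\det(n,\partial_1n,\partial_2n,\partial_3n)-A\cdot\curl j+\B\cdot j=2\det(n,\partial_1n,\partial_2n,\partial_3n)+\dive(A\times j).
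\end{equation}

\begin{proposition}\label{fail}
Let $q=0$ and $m\ge0$. There is a universal constant $C$ such that, for $\gamma\ge C(1+m+H)$, no configuration with $w=0$ is a ground state. If the term $|\cof M|^2$ is removed from \eqref{G}, the infimum is $-\infty$ for every $\gamma>0$.
\end{proposition}

\begin{proof}
We fix a smooth map $U:\R^3\to\S^3$ of degree one, equal to $(1,0)$ outside a compact subset of the open unit cube. Let $0<\ell\le(1+m+H)^{-1}$. On a large rectangular torus carrying the field $He_3$, we take disjoint cubes $x_0+(0,\ell)^3$ which fill at least half of the volume. In each cube, we choose the gauge $A=\frac H2e_3\times(x-x_0)$ and set $n=U((x-x_0)/\ell)$. Elsewhere we set $n=(1,0)$.

Then $|M|^2+V\le C_0\ell^{-2}$ with $C_0$ universal. So each cube contributes at most $C_1/\ell$ to $E$, with $C_1$ universal, and it contributes $1$ to $N$ by \eqref{bdiv}. If $\gamma\ge C(1+m+H)$ with $C$ large, we may take $\ell=C_1/(4\pi^2\gamma)$, and we obtain
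\[
\G_{\min}\le\frac1{2\ell^3}\Big(\frac{C_1}\ell-8\pi^2\gamma\Big)=-c\gamma^4
\]
with $c>0$ universal. When $w=0$, the integrand of \eqref{G} is at least $|j|^2-2\gamma Hj_3\ge-\gamma^2H^2\ge-\gamma^4/C^2$. This proves the first statement if $C^2>1/c$.

Without the quartic term, each cube contributes at most $C_0\ell$ to the energy, and it suffices to let $\ell\to0$.
\end{proof}

Propositions \ref{q0} and \ref{fail} together prove Theorem \ref{thm1}.

\subsection{The case $q>0$}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $H>H_c$ and let $\alpha>\alpha_c$ solve \eqref{alpha}. Then $\tau>0$, and \eqref{le} holds with $\lambda=1$ and $\eta=\alpha$. Under either assumption of ii), Propositions \ref{upper}, \ref{lower} and \ref{equal} show that $\G_{\min}=-\tau^2\alpha^2$ and that $u_\alpha$ is the only ground state. As $H\to\infty$, we have $\alpha\to\infty$ and $\tau\to\sqrt{1-q^2\gamma^2}>0$, so the second assumption eventually holds. This proves ii).

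Now let $\gamma\le1/2$. The first condition of \eqref{cond} holds for every $\tau$, so the case $H>H_c$ is covered by ii). For $H\le H_c$, we take $\alpha=\alpha_c$, for which $\tau=0$, together with $\lambda=H/H_c$ and $\eta=0$. Proposition \ref{lower} gives $\G_{\min}=0$. By Proposition \ref{equal}, the only ground state for $H<H_c$ is the vacuum, and the only candidates for $H=H_c$ are the vacuum and $u_{\alpha_c}$. The latter is a ground state by Proposition \ref{upper}. Its field is
\[
|\B|=\frac{I(\alpha_c)+\alpha_cJ(\alpha_c)}\gamma=H_c+q\alpha_c,
\]
and its mean baryon density is positive by \eqref{EN}.
\end{proof}

\subsection{The case $m=0$}

\begin{proof}[Proof of Theorem \ref{thm4}]
We set $\kappa=\gamma H$, $a=2\gamma/3\le1$ and
\[
\Sigma=|M_1-aM_2\times M_3|^2+|M_2-aM_3\times M_1|^2+|M_3-\kappa K-aM_1\times M_2|^2 .
\]
Expanding the squares and using $|K|^2=1-|w|^2$, we see that the integrand of \eqref{G} equals
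\[
\Sigma+(1-a^2)|\cof M|^2-\kappa^2+\kappa^2|w|^2-2a\kappa\,K\cdot(M_1\times M_2).
\]
By \eqref{dets}, $K\cdot(M_1\times M_2)=\im(\overline{D_1w}\,D_2w)$. Since $[D_1,D_2]=-iH$, an integration by parts, valid for $H^1$ sections by density, gives
\[
2\int_\T\im(\overline{D_1w}\,D_2w)=H\int_\T|w|^2 .
\]
As $a\kappa H=\frac23\kappa^2$, we arrive at
\[
\G(u)=-\kappa^2+\frac1{|\T|}\int_\T\Big(\Sigma+(1-a^2)|\cof M|^2+\frac{\kappa^2}3|w|^2\Big).
\]
Hence $\G\ge-\kappa^2$. Equality forces $w=0$, so that $\cof M=0$, and then $\Sigma=0$ reads $j=\kappa e_3$. Thus $z=e^{i\kappa(x_3-c)}$. Conversely, this field defines a configuration with $\G=-\kappa^2$ on any rectangular torus such that $L_1L_2H$ and $\kappa L_3$ belong to $2\pi\mathbb Z$.
\end{proof}

\end{document}
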